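# Spatial and temporal spectra of separable covariance matrices from a single observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y=A^{1/2}XB^{1/2}$ be a single $p\times n$ data matrix with $p$ comparable to $n$. The entries of $X$ are i.i.d. with an unknown law having stretched exponential tails. The covariance matrices $A$ and $B$ are unknown and well conditioned, with no further structure. We prove that the spectral distributions of $A$ and $B$ admit uniformly consistent estimators if and only if the entry law is not Gaussian. For every non-Gaussian law, the Wasserstein error is $O(\log\log n/\log n)$, and nonlinear shrinkage can be carried out without knowing $B$. For symmetric non-Gaussian laws, we also recover the numbers and sizes of the spatial and temporal spikes separately, without knowing any population eigenvector. For Gaussian entries this too is impossible. The main tool is an entrywise polynomial of $Y$ that acts as a noisy copy of the unobserved matrix $X$.

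*Keywords:* separable covariance matrices, spectrum estimation, identifiability, principal components, cumulants.

## 1. Introduction

When the rows of a data matrix are locations and its columns are times, one expects correlations in both directions. A standard model for such data is
$$Y=A^{1/2}XB^{1/2},\tag{1.1}$$
where $X$ has independent entries of variance $1/n$, and $A$ and $B$ are the spatial and temporal covariance matrices.

Given $A$ and $B$, the matrix $\mathcal Q=YY^*$ is well understood. Its limiting spectrum is analyzed in [5, 17] and its edge in [22]. Ding and Yang [6] determined the outlier eigenvalues and eigenvectors when both $A$ and $B$ have spikes, and Wang and Qin [21] recently found the fluctuations of the outliers. These results are expressed through the spectral distributions $\pi_A$ and $\pi_B$, which a statistician does not know. Ding and Yang left open two inverse problems [6, Remarks 3.8, 3.9, 4.4 and Section 4.1].

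1. Can $\pi_A$ and $\pi_B$ be estimated when both $A$ and $B$ are general?
2. Can one tell which outliers come from $A$ and which from $B$ when the population eigenvectors are unknown?

For known $B=I$, the first problem was solved in [8, 12, 14]. With both factors unknown, the results we are aware of require structure, such as sparse inverses [25] or membership in one-parameter families [24]. Efron [7] observed that row correlations imitate column correlations. Hoff [10] proved strong limitations on invariant tests in elliptical matrix models; see also [3]. The matrices $A$ and $B$ together have at least as many parameters as $Y$ has entries, so a negative answer might be expected.

We show that the obstruction is special to the Gaussian law. Our contributions are as follows.

- For **every** non-Gaussian entry law satisfying a tail condition, both spectra can be estimated from one matrix, uniformly over all well-conditioned $A$ and $B$ (Theorem 3.1). The law need not be known. The rate matches the guarantee of Kong and Valiant [12] for known $B=I$.
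- The best Lipschitz shrinkage of $\mathcal Q$ can be attained from the data under arbitrary unknown $B$ (Corollary 3.2).
- For symmetric non-Gaussian laws, the spatial and temporal spikes can be counted and estimated separately, even when their outliers coincide (Theorem 3.3).
- For Gaussian entries, neither problem has a solution, at any aspect ratio (Theorem 3.4).

Identification through higher cumulants is the principle behind independent component analysis [4], whose matrix versions [20] use many independent copies of $Y$. Entrywise transformations are known to improve spike detection in non-Gaussian noise [11, 18]. For orthogonally invariant matrices, an entrywise function behaves like the original matrix plus independent noise [19]. In (1.1), a suitable entrywise function behaves instead like $X$ plus noise, after a linear correction that can be estimated. This lets us separate $A$ from $B$.

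Section 2 defines the model, Section 3 states the results, and Section 4 constructs the estimators. The proofs are in the supplementary sections that follow.

## 2. Definition of the model

### 2.1. The model

We write $\operatorname{Tr}$ for the trace, $\operatorname{tr}$ for the trace divided by the dimension, and $\mathrm d_{\mathrm W}$ for the Wasserstein-1 distance. Let $S=A^{1/2}$ and $T=B^{1/2}$ be the positive square roots. The eigenvalues of $\mathcal Q$ are $\lambda_1\ge\lambda_2\ge\cdots$, and the unit singular vectors of $Y$ satisfy $Y\zeta_k=\sqrt{\lambda_k}\,\xi_k$. Fix $\tau\in(0,1/10]$.

**Assumption 2.1.**

(i) The variables $\sqrt n\,X_{i\mu}$ are independent copies of a real random variable $x$ whose law does not depend on $n$. It has mean $0$ and variance $1$, and $\|x\|_{L^q}\le(\Lambda q)^\Lambda$ for some $\Lambda$ and all $q\ge1$.

(ii) The ratio $d_n=p/n$ and all eigenvalues of $A$ and $B$ lie in $[\tau,\tau^{-1}]$, and $\operatorname{tr}B=1$.

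The last condition removes the ambiguity $(A,B)\mapsto(cA,B/c)$. Constants $c,C>0$ depend only on $\tau$ and the law of $x$. All asymptotic statements are uniform in $p$, $A$ and $B$.

### 2.2. Spikes and limiting laws

This subsection is needed only for the results on outliers. Let $A_0,B_0$ have spectra in $[\tau,\tau^{-1}]$ and square roots $S_0,T_0$, and put $Y_0=S_0XT_0$. The equations
$$m_{1c}(\lambda)=-\frac1{n\lambda}\operatorname{Tr}\frac{A_0}{1+m_{2c}(\lambda)A_0},\qquad m_{2c}(\lambda)=-\frac1{n\lambda}\operatorname{Tr}\frac{B_0}{1+m_{1c}(\lambda)B_0}\tag{2.1}$$
define the Stieltjes transforms of two finite positive measures on $[0,\infty)$. Their supports have the same right endpoint $\lambda_+$ [6, Section 2.2].

**Assumption 2.2.** The matrix $A$ is obtained from $A_0$ by raising $r$ eigenvalues to $\sigma_1^a\ge\dots\ge\sigma^a_r$ and keeping all eigenvectors. Likewise, $B$ is obtained from $B_0$ by raising $s$ eigenvalues to $\sigma^b_1\ge\dots\ge\sigma^b_s$. We have $r+s\le\tau^{-1}$ and
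$$1+m_{2c}(\lambda_+)\|A_0\|\ge\tau,\qquad 1+m_{1c}(\lambda_+)\|B_0\|\ge\tau,$$
$$\sigma^a_i\ge-1/m_{2c}(\lambda_+)+\tau,\qquad \sigma^b_\mu\ge-1/m_{1c}(\lambda_+)+\tau .$$

These are the regularity and supercriticality conditions of [6]. Let $\mathbf v_1,\dots,\mathbf v_r$ be the spiked eigenvectors of $A$, and let $\mathcal P$ be the projection onto their span. For $\lambda>\lambda_+$, set
$$\sigma^a(\lambda)=-\frac1{m_{2c}(\lambda)},\qquad \sigma^b(\lambda)=-\frac1{m_{1c}(\lambda)},\qquad \mathfrak o(\lambda)=-\frac{m_{2c}(\lambda)}{\lambda m_{2c}'(\lambda)}.$$
Define $\theta_i^a$ and $\theta_\mu^b$ by $\sigma^a(\theta_i^a)=\sigma_i^a$ and $\sigma^b(\theta^b_\mu)=\sigma^b_\mu$. These points lie in an interval $[\lambda_++c,C]$. On such an interval, $\sigma^a$ and $\sigma^b$ are bi-Lipschitz, and $\mathfrak o$ is Lipschitz and of order one.

**Lemma 2.3** ([6, Theorems 3.6, 3.10 and Corollary 3.19]). *Under Assumptions 2.1 and 2.2, the following hold with probability $1-o(1)$, up to errors $O(n^{-c})$.*

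(a) *The eigenvalues $\lambda_1,\dots,\lambda_{r+s}$ are the numbers $\theta_i^a,\theta_\mu^b$ in decreasing order.*

(b) *$\|Y_0\|^2=\lambda_+$, and $\lambda_k=\lambda_+$ for each fixed $k>r+s$.*

(c) *$\sum_{k\le r+s}\langle\mathbf v_i,\xi_k\rangle^2=\mathfrak o(\theta_i^a)$ for $i\le r$.*

## 3. Main results

The estimators below are defined in Section 4. They use only $Y$, $\tau$ and an integer $K$.

### 3.1. Population spectra

Write $\ell_k^a=\operatorname{tr}S^k$ and $\ell^b_k=\operatorname{tr}T^k$.

**Theorem 3.1.** *Suppose that Assumption 2.1 holds and $x$ is not Gaussian. There is a constant $c_0>0$ such that, if $\sqrt{\log n}\le K\le c_0\log n/\log\log n$, then with probability $1-o(1)$,*
$$\max_{k\le2K}\big(|\hat\ell^a_k-\ell^a_k|+|\hat\ell^b_k-\ell^b_k|\big)\le n^{-1/100},\tag{3.1}$$
$$\mathrm d_{\mathrm W}(\hat\pi_A,\pi_A)+\mathrm d_{\mathrm W}(\hat\pi_B,\pi_B)\le C/K.\tag{3.2}$$

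The largest admissible $K$ gives the rate $\log\log n/\log n$. The choice $K=\lfloor\log n/(\log\log n)^2\rfloor$ is eventually admissible for every law. Note also that $\hat\ell^b_4-1$ estimates $n^{-1}\|B-I\|_F^2$ at a polynomial rate. Thus independence of the columns can be tested with no structural assumption on $A$.

For the next result, let $\mathrm{Lip}_\Theta$ be the set of functions on $[0,\infty)$ whose supremum norm and Lipschitz constant are at most $\Theta$.

**Corollary 3.2** (Adaptive shrinkage). *In the setting of Theorem 3.1, one can choose $\hat\varphi\in\mathrm{Lip}_\Theta$ from the data so that, with probability $1-o(1)$,*
$$\frac1p\|\hat\varphi(\mathcal Q)-A\|_F^2\le\inf_{\varphi\in\mathrm{Lip}_\Theta}\frac1p\|\varphi(\mathcal Q)-A\|_F^2+\frac{C\Theta}{K}.$$

For $B=I$, this is the shrinkage problem studied in [13].

### 3.2. Outliers

**Theorem 3.3.** *In the setting of Theorem 3.1, suppose also that Assumption 2.2 holds and that the law of $x$ is symmetric. With probability $1-o(1)$, we have $\hat r=r$, $\hat s=s$ and*
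$$\max_{i\le r}|\hat\sigma^a_i-\sigma^a_i|+\max_{\mu\le s}|\hat\sigma^b_\mu-\sigma^b_\mu|+\max_{k\le r+s}\big|\hat{\mathsf a}_k-\|\mathcal P\xi_k\|^2\big|=o(1).$$
*If moreover $|\theta^a_i-\theta^b_\mu|\ge\tau$ for all $i,\mu$, then the set $\hat I$ consists exactly of the indices of the outliers caused by $A$.*

### 3.3. Gaussian entries

**Theorem 3.4.** *Let $x$ be Gaussian, let $d_n\in[\tau,\tau^{-1}]$, and let $n$ be large.*

(i) *For any estimators $\hat\pi_A,\hat\pi_B$, there is a pair $(A,B)$ satisfying Assumption 2.1 for which the left side of (3.2) is at least $1/5$ with probability at least $1/2$.*

(ii) *For any estimators $\hat r,\hat s$, there is a pair $(A,B)$ satisfying Assumptions 2.1 and 2.2, with $r+s=1$, for which $\mathbb P\big((\hat r,\hat s)\ne(r,s)\big)\ge1/2-o(1)$.*

**Remark 3.5.** The positive results use the positive square roots in (1.1). They do not cover arbitrary mixing matrices. Symmetry of $x$ enters Theorem 3.3 only through Lemmas S.4(c) and S.5, and we leave the skewed case of that theorem open. We have not optimized the exponents, and we make no claim about minimax optimality or small samples.

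### 3.4. Strategy for the proof

Suppose first that the off-diagonal entries of $S$ and $T$ are individually small. Then $Y_{i\mu}$ is $S_{ii}T_{\mu\mu}X_{i\mu}$ plus an almost Gaussian term. When $x$ is not Gaussian, some polynomial of $Y_{i\mu}$ is correlated with the first term and nearly uncorrelated with the second. It serves as an instrumental variable for $X_{i\mu}$.

For general $S$ and $T$, the same polynomial gives an instrument for $P_aXP_b$, where $P_a$ and $P_b$ are entrywise powers of $S$ and $T$. High entrywise powers of any bounded matrix are approximately sparse, so $P_a$ and $P_b$ can be estimated and removed.

We compute mixed moments of $Y$ and the instrument by a diagram expansion (Lemma S.3). The covariance of the instrument is also approximately sparse, so deleting a few columns removes its contribution. The remaining moments determine $\pi_A$ through a subordination identity of the kind used in free probability [1]. Evaluating the instrument on outlier singular vectors gives Theorem 3.3.

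## 4. Statistical estimation

If an operation below is undefined, the estimator takes an arbitrary value. The proofs show that this has probability $o(1)$.

### 4.1. Cumulants and the instrument

Let $S^{\circ q}$ be the entrywise $q$-th power of $S$. It is a principal submatrix of $S^{\otimes q}$, so
$$\tau^{q/2}I\le S^{\circ q}\le\tau^{-q/2}I,\tag{4.1}$$
and likewise for $T$. Hence $\varsigma^a_q=p^{-1}\sum_{i,j}S_{ij}^q$ and $\varsigma^b_q=n^{-1}\sum_{\mu,\nu}T_{\mu\nu}^q$ are positive and of order one for fixed $q$.

Put $y_{i\mu}=\sqrt n\,Y_{i\mu}$, and let $\kappa_q$ be the $q$-th cumulant of $x$. For $q\ge2$, the joint cumulant of $y_{i_1\mu_1},\dots,y_{i_q\mu_q}$ is
$$\kappa_q\Big(\sum_j\prod_lS_{i_lj}\Big)\Big(\sum_\nu\prod_lT_{\mu_l\nu}\Big)=\gamma_q\,\mathcal K^a(i_1,\dots,i_q)\,\mathcal K^b(\mu_1,\dots,\mu_q).\tag{4.2}$$
Here $\gamma_q=\kappa_q\varsigma_q^a\varsigma_q^b$, and $\mathcal K^a,\mathcal K^b$ are the two bracketed sums divided by $\varsigma_q^a,\varsigma^b_q$. If $\kappa_q=0$, we instead set both tensors to zero. In their arguments, $i^u$ means $i$ repeated $u$ times.

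Let $h\ge3$ be the least integer with $\kappa_{2h}\ne0$. It exists whenever $x$ is not Gaussian. Otherwise, for an independent copy $x'$, the moment generating function of $x-x'$ would be $\exp(t^2+\kappa_4t^4/12)$. The theorems of Marcinkiewicz and Cramér [15] would then make $x-x'$, and hence $x$, Gaussian.

Define the Appell polynomials $w^{(q)}_{i\mu}$ by the formal series
$$\sum_{q\ge0}w_{i\mu}^{(q)}\frac{t^q}{q!}=\exp\Big(ty_{i\mu}-\sum_{q\ge2}\gamma_q\mathcal K^a(i^q)\mathcal K^b(\mu^q)\frac{t^q}{q!}\Big).\tag{4.3}$$
Set $W^{(q)}=n^{-1/2}(w^{(q)}_{i\mu})$ and $W=W^{(2h-1)}$. Note that $W^{(1)}=Y$. Put
$$S_\star=(\varsigma^a_{2h})^{-1/(2h)}S,\qquad P_a=S_\star^{\circ(2h-1)},\qquad \varrho=\kappa_{2h}(\varsigma^a_{2h}\varsigma^b_{2h})^{1-1/(2h)},$$
and define $T_\star,P_b$ in the same way. Our instruments are
$$U=P_a^{-1}W,\qquad V=\varrho^{-1}UP_b^{-1}.$$

**Step (i): cumulants.** Recursively in $q\ge2$, set
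$$\hat{\mathcal C}^a(i_1,\dots,i_q)=\frac1n\sum_\mu\Big[\prod_ly_{i_l\mu}-\sum_\pi\prod_{\mathcal B\in\pi}\hat\gamma_{|\mathcal B|}\,\hat{\mathcal K}^a\big((i_l)_{l\in\mathcal B}\big)\,\hat{\mathcal K}^b(\mu^{|\mathcal B|})\Big].$$
The inner sum runs over partitions of $\{1,\dots,q\}$ with at least two blocks and no singletons. Define $\hat{\mathcal C}^b$ in the same way by averaging over rows. Let $\hat\gamma_q=p^{-1}\sum_i\hat{\mathcal C}^a(i^q)$ and $\hat{\mathcal K}^{a,b}=\hat{\mathcal C}^{a,b}/\hat\gamma_q$. If $|\hat\gamma_q|<n^{-1/4}$, set all three to zero instead.

Estimate $h$ by the least integer in $[3,\log\log n]$ with $\hat\gamma_{2h}\neq0$. Define $\hat W$ by inserting the estimates in (4.3).

**Step (ii): entrywise powers.** Define a matrix $\mathsf H$ and vectors $\mathbf f^{ij}$ by $\mathsf H_{ij}=\mathcal K^a(i^h,j^h)$ and $\mathbf f^{ij}_k=\mathcal K^a(i,j^{h-1},k^h)$. By (4.1), $\mathsf H^{1/2}=S_\star^{\circ h}$. The $l$-th coordinate of $\mathsf H^{-1/2}\mathbf f^{ij}$ is therefore $(S_\star)_{il}(S_\star)_{jl}^{h-1}$, and
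$$(S_\star)_{ij}=(\mathsf H^{-1/2}\mathbf f^{ij})_j\Big/\big((\mathsf H^{1/2})_{jj}\big)^{1-1/h}.\tag{4.4}$$
Let $[\,\cdot\,]_t$ denote the operation that sets entries of modulus less than $t$ to zero. Define $\hat S_\star$ by inserting $[\hat{\mathsf H}]_{n^{-1/4}}$ and $[\hat{\mathbf f}^{ij}]_{n^{-1/4}}$ in (4.4). Let $\hat P_a=[\hat S_\star^{\circ(2h-1)}]_{n^{-1/15}}$ and $\hat U=\hat P_a^{-1}\hat W$. Define $\hat P_b$ likewise.

### 4.2. Estimating the spectra

Let $J=\{1,\dots,\lceil n^{1/8}\rceil\}$. Define a diagonal matrix $\Pi$ by
$$\Pi_{\mu\mu}=\Big(1-n^{1/8}\max_{\nu\in J}D_{\mu\nu}\Big)_+,\qquad D_{\mu\nu}=\sum_{1\le u,v<2h}|\mathcal K^b(\mu^u,\nu^v)|.$$
It deletes the columns that depend strongly on a column in $J$. With $\mathcal Z=Y\Pi U^*$, put
$$f_k=\operatorname{tr}\mathcal Z^k,\qquad g_k=\frac1{|J|}\sum_{\nu\in J}\langle Y\mathbf e_\nu,\mathcal Z^kU\mathbf e_\nu\rangle.$$
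Let $\hat\Pi,\hat f_k,\hat g_k$ be the plug-in versions.

**Step (iii): moments.** Form $\hat f(z)=\sum_{k\ge1}\hat f_kz^k$ and $\hat g(z)=\sum_{k\ge0}\hat g_kz^k$. Define $\hat\eta_k$ by the formal identity
$$\hat f=\sum_{k\ge1}\hat\eta_k\,(\hat f/\hat g)^k,$$
and set $\hat\ell_k^a=(\operatorname{tr}\mathcal Q)^{k/2}\,|\hat\eta_k|/\hat\eta_2^{k/2}$. Apply the same construction to $d_n^{-1/2}Y^*$ to obtain $\hat\eta'_k$, and set $\hat\ell^b_k=|\hat\eta_k'|/(\hat\eta_2')^{k/2}$.

**Step (iv): spectra.** As in [12], let $\hat\pi_A$ minimize $\max_{k\le K}|\int t^k\,d\pi-\hat\ell^a_{2k}|$ over probability measures $\pi$ on a grid of mesh $1/n$ in $[\tau,\tau^{-1}]$. This is a linear program. Define $\hat\pi_B$ likewise.

### 4.3. Separating the two kinds of spikes

For $|z|>\sqrt{\lambda_+}$, define
$$M_1=\frac1{z(1+m_{2c}(z^2)A_0)},\qquad M_2=\frac1{z(1+m_{1c}(z^2)B_0)},$$
$$\alpha_j=\frac1n\operatorname{Tr}S_0^jM_1,\qquad\beta_j=\frac1n\operatorname{Tr}T_0^jM_2.$$
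By (2.1), $\sigma^a(z^2)=z/\beta_2$, $\sigma^b(z^2)=z/\alpha_2$ and $\mathfrak o(z^2)=2\beta_2/(\beta_2-z\beta_2')$. For real $z>\sqrt{\lambda_+}$, put
$$\bar t=\frac{\alpha_2}{\alpha_1},\qquad \mathsf v=\frac{\operatorname{Tr}A_0M_1^2(S_0-\bar t)^2}{\operatorname{Tr}A_0M_1^2},\qquad\Delta=\big(\sqrt{\sigma^a(z^2)}-\bar t\,\big)^2-\mathsf v.$$
With $\Gamma=\mathbb EV^*V$ and $z=\sqrt{\lambda_k}$, our statistic is
$$\mathsf a_k=\frac1\Delta\left[\frac{\|V\zeta_k\|^2-\langle\zeta_k,\Gamma\zeta_k\rangle}{\beta_1^2}-\frac{2\bar t}{\beta_1}\langle\xi_k,V\zeta_k\rangle+\bar t^{\,2}-\mathsf v\right].\tag{4.5}$$

**Step (v): overlaps.** The functions $\alpha_j$, $\beta_j$, $\beta_2'$ and $n^{-1}\operatorname{Tr}S_0^jM_1^2$ are power series in $1/z$. Their coefficients are polynomials in $d_n$ and the moments of $S_0,T_0$. Estimate them by truncating at order $K_0=\lceil(\log\log n)^2\rceil$ and inserting $\hat\ell^a_k,\hat\ell^b_k$.

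Estimate $\varrho$ by $\operatorname{tr}(Y\hat P_b^{-1}\hat U^*)/(\hat\ell^a_1\hat\ell^b_1)$. Estimate $\Gamma$ from formula (S.3) below, thresholding the estimates of $A^\pi$ and $B^\pi$ at $n^{-1/4}$. Substitution in (4.5) gives $\hat{\mathsf a}_k$.

**Step (vi): labels.** Let $q_0=\lfloor1/\tau\rfloor$ and $\hat q=\#\{k\le q_0:\lambda_k>\lambda_{q_0+1}+1/\log n\}$. Choose $\hat I\subset\{1,\dots,\hat q\}$ to minimize the bounded Lipschitz distance between
$$\sum_{k\in\hat I}\delta_{\lambda_k}\qquad\text{and}\qquad\sum_{k\le\hat q}\frac{\hat{\mathsf a}_k}{\hat{\mathfrak o}(\lambda_k)}\,\delta_{\lambda_k}.\tag{4.6}$$
Set $\hat r=|\hat I|$ and $\hat s=\hat q-\hat r$. The estimated spatial spikes are $\hat\sigma^a(\lambda_k)$ for $k\in\hat I$. The estimated temporal spikes are $\hat\sigma^b(\lambda_k)$ for the remaining $k\le\hat q$.

# Supplementary material

## S.1. Basic tools

In Sections S.1–S.4, $x$ is not Gaussian. We write $Z\prec\delta$ if for every $D$ there is $C_D$ such that $\mathbb P(|Z|>(\log n)^{C_D}\delta)\le n^{-D}$ for large $n$. By Markov's inequality with $m$ of order $\log n$, this holds whenever
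$$\mathbb E|Z|^m\le n^C(Cm)^{Cm}\delta^m\quad\text{for all even }m.$$
Since $|\kappa_q|\le q^q\,\mathbb E|x|^q\le(Cq)^{Cq}$, formula (4.2) gives $y_{i\mu}\prec1$.

We use the diagram formula for Appell polynomials [9]. Give the factor $w^{(q)}_{i\mu}$ a set of $q$ *legs*, each carrying $y_{i\mu}$. Then
$$\mathbb E\prod_lw^{(q_l)}_{i_l\mu_l}=\sum_\pi\prod_{\mathcal B\in\pi}(\text{joint cumulant of the legs in }\mathcal B),\tag{S.1}$$
where $\pi$ runs over partitions of the legs with no block contained in a single factor. Indeed, on multiplying the series (4.3) and taking expectations, the cumulants internal to each factor cancel.

For two factors, (S.1) gives
$$n\,\mathbb EY_{i\mu}U_{j\nu}=S_{ij}\mathsf C_{\mu\nu},\qquad n\,\mathbb EY_{i\mu}V_{j\nu}=S_{ij}T_{\mu\nu},\qquad\mathsf C:=\varrho\, TP_b.\tag{S.2}$$
Thus $V$ has the same covariance with $Y$ as $X$ has. For deterministic $R$, (S.1) also gives
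$$\mathbb E\,W^*RW=\sum_\pi\gamma_\pi\Big(\frac1n\sum_{i,j}R_{ij}A^\pi_{ij}\Big)B^\pi.\tag{S.3}$$
Here $\pi$ partitions two groups of $2h-1$ legs, and each block $\mathcal B$ has $u_{\mathcal B}\ge1$ legs in the first group and $v_{\mathcal B}\ge1$ in the second. The factors are
$$\gamma_\pi=\prod_{\mathcal B}\gamma_{|\mathcal B|},\qquad A^\pi_{ij}=\prod_{\mathcal B}\mathcal K^a(i^{u_{\mathcal B}},j^{v_{\mathcal B}}),\qquad B^\pi_{\mu\nu}=\prod_{\mathcal B}\mathcal K^b(\mu^{u_{\mathcal B}},\nu^{v_{\mathcal B}}).$$

Our estimates rest on the following bound of Mingo and Speicher.

**Lemma S.1** ([16, Theorems 6 and 9]). *In a connected multigraph, give each vertex an index with at most $N$ values and each edge a matrix $R_e$. Let $\Sigma$ be the sum over all indices of the product of the corresponding entries. Call a two-edge connected component a leaf if exactly one edge leaves it. If there are $\mathfrak l$ leaves, then*
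$$|\Sigma|\le N^{\max\{1,\mathfrak l/2\}}\prod_e\|R_e\|.$$
*If some vertex, called the root, has only one index value, the exponent can be replaced by half the number of leaves that do not contain the root.*

In the cited Theorem 9, each leaf contributes the square root of its largest index range. The last assertion follows by attaching to the root two pendant vertices with one index value each.

**Lemma S.2.** *For fixed $q$, we have $n^{-1}\sum_\mu(1-\mathbb E)\prod_{l\le q}y_{i_l\mu}\prec n^{-1/2}$, uniformly in $i_1,\dots,i_q$. The same holds for averages over rows.*

*Proof.* Expand the $m$-th moment using (4.2). Because of the centering, only partitions in which each of the $m$ products shares a block with another product remain. The factors involving $S$ are bounded by $C^m$.

The factors involving $T$ form a graph whose vertices are $\mu_1,\dots,\mu_m$ and the blocks. A block has degree at least two and is adjacent only to $\mu$-vertices, so every leaf contains a $\mu$-vertex. Each component has some number $k\ge2$ of $\mu$-vertices, and by Lemma S.1 its exponent is at most $k/2$. The moment is therefore at most $(Cm)^{Cm}n^{-m/2}$. ∎

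A *word* is a product $F=R_0L_1R_1\cdots L_mR_m$ with deterministic $R_l$. Each *letter* $L_l$ is $W^{(q)}$ or its transpose for some $1\le q<2h$, and transposed and untransposed letters alternate. To evaluate a noncrossing pairing of the letters, repeatedly replace a segment $LRL'$, with $L,L'$ adjacent and paired, by $\mathbb E\,LRL'$. Let $\Phi(F)$ be the sum of these values over all noncrossing pairings.

As in (S.3), we have $\|\mathbb E\,LRL'\|\le C\|R\|$, because entrywise products of bounded matrices are bounded. Hence $\|\Phi(F)\|\le C^m\prod_l\|R_l\|$.

**Lemma S.3.** *If $m\ge1$ and all $\|R_l\|\le1$, then for deterministic unit vectors $\mathbf u,\mathbf v$,*
$$\mathbb E\,|\langle\mathbf u,(F-\Phi(F))\mathbf v\rangle|^2\le(Cm)^{Cm}n^{-1/2}.$$
*Consequently $\|W^{(q)}\|\prec1$ for $1\le q<2h$.*

*Proof.* Expand $\mathbb E\langle\mathbf u,F\mathbf v\rangle^k$ by (S.1), for $k=1,2$. The number of partitions, the cumulants and the operator norms contribute at most $(Cm)^{Cm}$. It remains to bound the power of $n$ for one partition $\pi$. Apart from the cumulants, its term is $n^{-km/2}$ times a graph sum.

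*The graph.* Each letter and each block has one row vertex and one column vertex. Each leg joins its letter to its block by an $S$-edge between row vertices and a $T$-edge between column vertices. Each inner $R_l$ gives an edge, called a *link*, between vertices of the same type in consecutive letters. The $2k$ letter vertices without a link carry $R_0^*\mathbf u$ or $R_m\mathbf v$ and are called *ends*.

Call the connected components of this graph *faces*. Letters connected through blocks form *clusters*. A cluster $v$ has $q_v\ge2$ letters and meets exactly one row face and one column face.

*One face.* Consider a face with $e$ ends, and let $\chi=\frac14\sum_v(q_v-2)$, summed over its clusters. Contract each cluster to a point and keep the links. There are $(\sum_v q_v-e)/2$ links, so the contracted graph has cycle rank
$$\mathfrak b=1+2\chi-e/2.$$
If $e>0$, join the ends to a root by edges carrying their vectors. We claim that at most $\mathfrak b$ leaves avoid the root.

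Let $\mathcal L$ be such a leaf. Blocks have degree at least two, so every cluster meeting $\mathcal L$ has a letter vertex in $\mathcal L$. Only one edge leaves $\mathcal L$. Hence all but at most one of these clusters lie in $\mathcal L$ together with all their links. The exceptional cluster also has a link in $\mathcal L$:

- If the outgoing edge comes from a leg, take the link of any of its letter vertices in $\mathcal L$.
- Otherwise the cluster lies in $\mathcal L$, and the outgoing edge uses only one of its $q_v\ge2$ letter vertices.

After contraction, the links in $\mathcal L$ thus form a graph with no isolated vertex and at most one vertex of degree one. Such a graph contains a cycle. Different leaves give edge-disjoint cycles, which proves the claim.

By Lemma S.1, a face with $e=0$ has exponent at most $\max\{1,\frac12+\chi\}$. This is at most $1+\chi$, with strict inequality if $\chi>0$. A face with $e>0$ has exponent at most $\frac12+\chi-\frac e4$.

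*All faces.* Suppose there are $\mathfrak c$ clusters and $\mathfrak f$ faces, of which $\mathfrak f_1\ge1$ have ends. The sum of $\chi$ over all faces is $km/2-\mathfrak c$. The total power of $n$ is therefore at most
$$\mathfrak f-\mathfrak c-\mathfrak f_1/2-k/2.\tag{S.4}$$
Form a new graph with the faces as vertices and the clusters as edges. Each copy of $F$ traces a walk in it. This graph is connected if $k=1$, and also if $k=2$ and some block meets both copies. In these cases $\mathfrak f\le\mathfrak c+1$, so (S.4) is at most $(1-k)/2$. Only partitions joining the two copies contribute to the variance, which is therefore at most $(Cm)^{Cm}n^{-1/2}$.

Now let $k=1$. All exponents in Lemma S.1 are half-integers. The power is thus at most $-1/2$ unless $\mathfrak f_1=1$, the new graph is a tree, and $\chi=0$ on every face without ends. In that case every cluster meets a face without ends, so it is a pair. The word then traces a closed walk that crosses each edge of a tree twice, so the pairing is noncrossing. The partitions whose clusters form noncrossing pairings sum exactly to $\langle\mathbf u,\Phi(F)\mathbf v\rangle$. This proves the first assertion.

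Finally, for even $m$ we get $\mathbb E\|W^{(q)}\|^m\le\mathbb E\operatorname{Tr}(W^{(q)}W^{(q)*})^{m/2}\le p(Cm)^{Cm}$. ∎

## S.2. Estimating the instrument

Call a matrix *$\alpha$-sparse* if its rows and columns have $\ell^\alpha$ quasi-norm at most $C$. Bounded matrices are $2$-sparse, so $S^{\circ q}$ and $T^{\circ q}$ are $(2/q)$-sparse. For $\alpha\le1$, a product of two $\alpha$-sparse matrices is $\alpha$-sparse.

We use the thresholding argument of Bickel and Levina [2]. If $|\hat a-a|\le t/2$, then $|[\hat a]_t-a|\le3\min\{|a|,t\}\le3t^{1/3}|a|^{2/3}$. Summing over rows and columns shows that
$$\|[\hat R]_t-R\|\le Ct^{1/3}\quad\text{if $R$ is $\tfrac23$-sparse and }\max_{i,j}|\hat R_{ij}-R_{ij}|\le t/2.\tag{S.5}$$
The same holds for vectors.

**Lemma S.4.**

(a) *For fixed $q$, the errors in $\hat\gamma_q$ and in the entries of the order-$q$ tensors $\hat{\mathcal K}^a,\hat{\mathcal K}^b$ are $\prec n^{-1/2}$. Outside an event of probability $O(n^{-D})$ for every $D$, these estimates vanish if $\kappa_q=0$, and $h$ is estimated correctly.*

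(b) *$\|\hat P_a-P_a\|+\|\hat P_b-P_b\|+\|\hat\Pi-\Pi\|\prec n^{-1/45}$.*

(c) *$\hat W-W=E_1+E_2$, where $\|E_1\|\prec n^{-1/2}$, $\|E_2\|\prec1$ and $\operatorname{rank}E_2\le C$. If $x$ is symmetric, one can take $E_2=0$.*

*Proof.* (a) We use induction on $q$. If $\kappa_q\ne0$, the diagonal entries of each tensor have average one. By Lemma S.2, the moment–cumulant formula and the induction hypothesis,
$$\hat{\mathcal C}^{a,b}-\gamma_q\mathcal K^{a,b}\prec n^{-1/2}\ \text{ entrywise},\qquad\hat\gamma_q-\gamma_q\prec n^{-1/2}.$$
Either $\gamma_q=0$, or $|\gamma_q|\ge c$ by (4.1). The threshold $n^{-1/4}$ distinguishes these cases. In the second case, division by $\hat\gamma_q$ preserves the error bound.

(b) Since $h\ge3$, the matrices $S_\star^{\circ h}$, $\mathsf H$ and $P_a$ are $\frac23$-sparse. Hölder's inequality gives
$$\sum_l|S_{il}S_{jl}^{h-1}|^{2/3}\le C\sum_l|S_{il}|^{2/3}|S_{jl}|^{4/3}\le C,$$
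so $\mathbf f^{ij}$ is bounded in $\ell^{2/3}$. By (S.5), the thresholded estimates of $\mathsf H$ and $\mathbf f^{ij}$ have error $O(n^{-1/12})$ in norm. Square roots and inverses are Lipschitz in operator norm on matrices bounded below by $cI$. Hence (4.4) shows that $\hat S_\star$ has entrywise error $O(n^{-1/12})$.

Applying (S.5) with $t=n^{-1/15}$ gives the bound for $P_a$, and $P_b$ is treated identically. Part (a) gives $\|\hat\Pi-\Pi\|\prec n^{-3/8}$.

(c) Dividing the estimated series (4.3) by the true one gives
$$\hat W_{i\mu}-W_{i\mu}=\sum_{j=1}^{2h-1}\binom{2h-1}j\epsilon_j(i,\mu)\,W^{(2h-1-j)}_{i\mu},$$
where $\epsilon_j$ is a polynomial without constant term in the errors of the cumulants of $y_{i\mu}$. By (a), $\epsilon_j(i,\mu)$ is a sum of boundedly many products $a_ib_\mu$ with $\|a\|_\infty\|b\|_\infty\prec n^{-1/2}$.

By Lemma S.3, the terms with $j<2h-1$ have norm $\prec n^{-1/2}$. The last term is $E_2$, since $W^{(0)}$ has rank one and norm $\sqrt p$. For symmetric $x$, all odd cumulants and their estimates vanish, so $\epsilon_{2h-1}=0$. ∎

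**Lemma S.5.** *The matrices $A^\pi$ and $B^\pi$ in (S.3) are $1$-sparse, and $|B^\pi_{\mu\nu}|\le CD_{\mu\nu}$. If $x$ is symmetric, they are $\frac23$-sparse.*

*Proof.* The matrix $\mathcal K^b(\mu^u,\nu^v)$ is a bounded multiple of $T^{\circ u}T^{\circ v}$, so it is $2/\min\{u,v\}$-sparse. In particular its entries are bounded, which gives the bound by $D_{\mu\nu}$. By Hölder's inequality, $B^\pi$ is $(2/u_\pi)$-sparse, where
$$u_\pi=\sum_{\mathcal B}\min\{u_{\mathcal B},v_{\mathcal B}\}\ge2.$$
Equality requires exactly two blocks, of types $(1,2h-2)$ and $(2h-2,1)$. These have odd size, so for symmetric $x$ this $B^\pi$ vanishes. The argument for $A^\pi$ is the same. ∎

## S.3. Population spectra

*Proof of Theorem 3.1.* Choose $c_0$ so small that every factor $(CK)^{CK}$ or $(\log n)^{CK}$ below is at most $n^{1/500}$.

**Step 1: subordination.** Let $\Phi_k=\Phi(\mathcal Z^k)$. In a noncrossing pairing of $(Y\Pi U^*)^k$, the first $Y$ is paired with the $j$-th $U^*$ for some $j$. By (S.2), $\mathbb E\,YRU^*$ is a scalar multiple of $S$. Hence
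$$\Phi_k=\sum_{j=1}^k\omega_jS\,\Phi_{k-j},\qquad|\omega_j|\le C^j,\qquad\omega_1=\frac1n\sum_\mu\Pi_{\mu\mu}\mathsf C_{\mu\mu}.$$
With $\omega(z)=\sum_{j\ge1}\omega_jz^j$, this reads
$$\sum_{k\ge0}\Phi_kz^k=(1-\omega(z)S)^{-1}.\tag{S.6}$$

The entry $\mathsf C_{\mu\mu}$ is a fixed multiple of $\sum_\nu T_{\mu\nu}^{2h}\ge T_{\mu\mu}^{2h}\ge\tau^h$. These entries therefore have a common sign and modulus of order one. Since $D$ is $2$-sparse,
$$\sum_\mu(1-\Pi_{\mu\mu})\le n^{1/8}\sum_{\nu\in J}\sum_\mu D_{\mu\nu}\le Cn^{3/4}.$$
Thus both $\omega_1$ and $\vartheta:=d_n|J|^{-1}\sum_{\nu\in J}\mathsf C_{\nu\nu}$ have modulus of order one.

**Step 2: the held-out columns.** For $\nu\in J$, consider the pairings of
$$\langle\mathbf e_\nu,\,Y^*(Y\Pi U^*)^kU\,\mathbf e_\nu\rangle .$$
By (S.2), those that pair the last letter with the first contribute $d_n\mathsf C_{\nu\nu}\operatorname{tr}(S\Phi_k)$. Every other pairing joins the last $U$ to some $U^*$. Its value is at most $C^{k}\|\Pi\,\mathbb E[W^*RW]\,\mathbf e_\nu\|$ for some $R$ with $\|R\|\le C^k$.

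If $\Pi_{\mu\mu}\ne0$, then $D_{\mu\nu}<n^{-1/8}$. Lemma S.5 therefore gives
$$\|\Pi B^\pi\mathbf e_\nu\|^2\le Cn^{-1/8}\sum_\mu|B^\pi_{\mu\nu}|\le Cn^{-1/8}.$$
By (S.3), the other pairings contribute $O(C^kn^{-1/16})$ in total.

**Step 3: errors.** Both $f_k$ and $g_k$ are averages of matrix entries of words. By Lemma S.3, they differ from their $\Phi$-values by at most $(CK)^{CK}n^{-1/4}$ in $L^2$, for $k\le 2K$.

Next replace $U$ and $\Pi$ by their estimates, one factor at a time. All factors have norm at most $(\log n)^C$. By Lemma S.4, the total error is at most $(\log n)^{CK}(n^{-1/45}+|J|^{-1})$, where the second term accounts for the bounded-rank matrix $E_2$. Thus, with probability $1-o(1)$, for all $k\le2K$,
$$|\hat f_k-\operatorname{tr}\Phi_k|+|\hat g_k-\vartheta\operatorname{tr}S\Phi_k|\le n^{-1/60}.\tag{S.7}$$

**Step 4: inversion.** By (S.6), the deterministic coefficients in (S.7) have generating functions
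$$f^\circ=\sum_{k\ge1}\ell^a_k\omega^k,\qquad g^\circ=\vartheta\sum_{k\ge0}\ell^a_{k+1}\omega^k.$$
Hence $f^\circ/g^\circ=\omega/\vartheta$, and
$$f^\circ=\sum_{k\ge1}\vartheta^k\ell^a_k\,(f^\circ/g^\circ)^k.$$

Both functions are analytic and bounded on a disc of constant radius, and $|g^\circ(0)|$ and $|(f^\circ)'(0)|$ are at least $c$. Replace their coefficients of order at most $2K$ by the estimated ones. By (S.7), the functions change by $O(n^{-1/60})$ on a smaller disc. On a still smaller disc, so do the local inverse of $f^\circ/g^\circ$ and the composition of $f^\circ$ with that inverse.

The first $2K$ coefficients of the perturbed composition are $\hat\eta_1,\dots,\hat\eta_{2K}$. Cauchy's estimate gives
$$|\hat\eta_k-\vartheta^k\ell^a_k|\le C^kn^{-1/60},\qquad k\le 2K.$$
Therefore $|\hat\eta_k|/\hat\eta_2^{k/2}$ estimates $\ell^a_k/(\operatorname{tr}A)^{k/2}$ with error $C^kn^{-1/60}$.

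We have not yet used $\operatorname{tr}B=1$, so the same argument applies to $d_n^{-1/2}Y^*$. Lemma S.3 also gives $\operatorname{tr}\mathcal Q=\operatorname{tr}A\operatorname{tr}B+O(n^{-1/8})$ with probability $1-o(1)$. Using $\operatorname{tr}B=1$, we obtain (3.1).

Finally, two probability measures on $[-1,1]$ whose vectors of first $K$ moments differ by $\delta$ in Euclidean norm are within Wasserstein distance $C/K+C3^K\delta$ [12, Proposition 1]. Rounding $\pi_A$ or $\pi_B$ to the grid changes these moments by at most $C^K/n$. After rescaling the interval, (3.2) follows. ∎

*Proof of Corollary 3.2.* With probability $1-o(1)$, we have $\|\mathcal Q\|\le\tau^{-2}\|X\|^2\le5\tau^{-3}$ by [23]. For $k<K$, Lemma S.3 shows that $\operatorname{tr}A\mathcal Q^k$ is within $n^{-1/8}$ of $\operatorname{tr}A\Phi(\mathcal Q^k)$. The latter is a sum of at most $4^k$ known monomials in $d_n$ and the moments $\ell^a_j,\ell^b_j$ with $j\le2K$. By (3.1), it can be estimated with error $C^Kn^{-1/100}$.

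By Jackson's theorem, each $\varphi\in\mathrm{Lip}_\Theta$ is within $C\Theta/K$ on $[0,5\tau^{-3}]$ of a polynomial of degree less than $K$. Its coefficients are at most $C^K\Theta$. We can therefore estimate $\operatorname{tr}A\varphi(\mathcal Q)$ with error $C\Theta/K$, uniformly in $\varphi$. The loss is
$$\operatorname{tr}\varphi(\mathcal Q)^2-2\operatorname{tr}A\varphi(\mathcal Q)+\operatorname{tr}A^2.$$
Its first term is observed and its last does not depend on $\varphi$. Choose $\hat\varphi$ to minimize the estimated loss up to $\Theta/K$. ∎

## S.4. Outlier eigenvectors

We work under the assumptions of Theorem 3.3. The symbol $\approx$ means equality up to $o(1)$ with probability $1-o(1)$. Fix $k\le r+s$, and write $z=\sqrt{\lambda_k}$, $\xi=\xi_k$ and $\zeta=\zeta_k$.

**Lemma S.6.** *For $j\in\{0,1,2\}$ and $i\le r$,*
$$\langle\xi,V\zeta\rangle\approx\beta_1\langle\xi,S\xi\rangle+\alpha_1\langle\zeta,T\zeta\rangle,\tag{S.8}$$
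$$\|V\zeta\|^2\approx\langle\zeta,\Gamma\zeta\rangle+\beta_1^2\langle\xi,A\xi\rangle+2\beta_1\alpha_2\langle\zeta,T\zeta\rangle,\tag{S.9}$$
$$\langle\xi,(1-\mathcal P)S^j\xi\rangle\approx\|T\zeta\|^2\,n^{-1}\operatorname{Tr}A_0M_1^2S_0^j,\tag{S.10}$$
$$\big(\sigma_i^a-\sigma^a(\lambda_k)\big)\langle\mathbf v_i,\xi\rangle\approx0.\tag{S.11}$$

*Proof.* **Step 1: reduction to the unspiked resolvent.** Put
$$H_0=\begin{pmatrix}0&Y_0\\Y_0^*&0\end{pmatrix},\qquad G(w)=(w-H_0)^{-1},\qquad M=M_1\oplus M_2.$$
Let $\mathcal D=\mathcal D_1\oplus\mathcal D_2=S_0S^{-1}\oplus T_0T^{-1}$ and $\phi=(\phi_1,\phi_2)=\mathcal D^{-1}(\xi,\zeta)$. Then $S_0\phi_1=S\xi$ and $T_0\phi_2=T\zeta$. The singular value equations become $H_0\phi=z\mathcal D^2\phi$, that is,
$$\phi=G(z)\mathbf u,\qquad\mathbf u=z(1-\mathcal D^2)\phi.\tag{S.12}$$
The vector $\mathbf u$ is bounded. It lies in the deterministic space $\mathcal E$ spanned by the $r+s$ spiked eigenvectors.

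Apply $\Phi$ termwise to series in $1/w$. Pairing the first letter gives
$$w\,\Phi(G)=1+\mathbb E[H_0\Phi(G)H_0]\,\Phi(G).$$
This determines the series uniquely, so $\Phi(G)=M$ by (2.1). The Stieltjes representation gives $|m_{jc}(w^2)|\le|m_{jc}(\lambda_+)|$ for $|w|>\sqrt{\lambda_+}$. By Assumption 2.2, $M$ is analytic and bounded in that region.

**Step 2: a transfer principle.** Let $F$ be a word with at most two letters and bounded deterministic factors, placed in one block. Suppose that, as series,
$$\Phi(GFG)=F^\flat+\Phi(GF^\sharp G),\tag{S.13}$$
where $F^\flat(w)$ and $F^\sharp(w)$ are deterministic, analytic and bounded for $|w|>\sqrt{\lambda_+}$. We claim that
$$\langle\phi,F\phi\rangle\approx\langle\mathbf u,F^\flat(z)\mathbf u\rangle+\langle\phi,F^\sharp(z)\phi\rangle.\tag{S.14}$$

By Lemma 2.3, $z\ge\sqrt{\lambda_+}+2c$ for some $c>0$. By Lemmas 2.3(b) and S.3, the function $GFG-F^\flat-GF^\sharp G$ is analytic and bounded by $(\log n)^C$ on $|w|\ge\sqrt{\lambda_+}+c$. Each of its coefficients is a combination of words whose total $\Phi$-value is zero.

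By Lemma S.3, the first $K_0$ coefficients, compressed to $\mathcal E$, are $O(n^{-1/5})$ with probability $1-o(1)$. By Cauchy's estimate, the remaining terms contribute at most $(\log n)^Ce^{-c'K_0}=o(1)$ on $|w|\ge\sqrt{\lambda_+}+2c$. The compression is thus $o(1)$ uniformly in that region, and (S.14) follows from (S.12). The same argument shows that $G(z)\approx M(z)$ after compression to $\mathcal E$.

**Step 3: proof of (S.8) and (S.9).** In a noncrossing pairing of $H_0^lFH_0^{l'}$, the interval spanned by the letters of $F$ and their partners is a union of pairs. Evaluating that interval gives (S.13) with $F^\flat=0$. Within it, each run of letters of $H_0$ that are paired among themselves sums to $M$.

By (S.2), $V$ can be replaced by $X$ in any pair with $Y_0$. Inside normalized traces, the factors $\mathcal D_1,\mathcal D_2$ can be dropped at a cost $O(1/n)$, since they differ from the identity by bounded rank. The relevant contractions are
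$$\mathbb E\,VM_2Y_0^*=\beta_1S_0,\qquad\mathbb E\,Y_0^*M_1V=\alpha_1T_0,\qquad\mathbb E\,V^*S_0M_1Y_0=\alpha_2T_0.$$

Take $F=\mathcal D_1V\mathcal D_2$ in the upper right block, so that $\langle\phi,F\phi\rangle=\langle\xi,V\zeta\rangle$. A partner on the right contributes $\beta_1\langle\xi,S_0\phi_1\rangle$ to (S.14). A partner on the left contributes $\alpha_1\langle T_0\phi_2,\zeta\rangle$. This proves (S.8).

Next take $F=\mathcal D_2V^*V\mathcal D_2$ in the lower right block. There are four cases.

- The two letters are paired with each other. This gives $\langle\zeta,\Gamma\zeta\rangle$.
- $V^*$ is paired to the left and $V$ to the right. This gives $\beta_1^2\|S_0\phi_1\|^2$.
- Both are paired to the right. The inner pair gives $\beta_1S_0$, and the outer pair then gives $\beta_1\alpha_2\langle\zeta,T_0\phi_2\rangle$.
- Both are paired to the left. This gives the same value as the previous case.

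Their sum is (S.9).

**Step 4: proof of (S.10) and (S.11).** Take $F=(1-\mathcal P)S_0^j$ in the upper left block. A pairing has either no pair enclosing $F$ or an innermost such pair. Thus (S.13) holds with $F^\flat=MFM$ and
$$F^\sharp=0\oplus n^{-1}\operatorname{Tr}(A_0M_1FM_1)\,B_0.$$
Since $M$ preserves $\mathcal E$ and $F$ vanishes on it, $F^\flat\mathbf u=0$. Now (S.14) gives (S.10).

Let $\sigma$ be the eigenvalue of $A_0$ at $\mathbf v_i$. We have $M_1=(z-\beta_2A_0)^{-1}$, and $G\approx M$ on $\mathcal E$. So (S.12) gives
$$\langle\mathbf v_i,\phi_1\rangle\approx\frac{z(1-\sigma/\sigma_i^a)}{z-\beta_2\sigma}\,\langle\mathbf v_i,\phi_1\rangle.$$
Rearranging gives $(z/\sigma^a_i-\beta_2)\langle\mathbf v_i,\phi_1\rangle\approx0$. Since $\sigma^a(\lambda_k)=z/\beta_2$, this is (S.11). ∎

*Proof of Theorem 3.3.* We first show that $\mathsf a_k\approx\|\mathcal P\xi\|^2$. Put $\rho=\sqrt{\sigma^a(\lambda_k)}$. Insert (S.8) and (S.9) in (4.5). The terms containing $\langle\zeta,T\zeta\rangle$ cancel because $\bar t=\alpha_2/\alpha_1$, leaving
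$$\Delta\,\mathsf a_k\approx\langle\xi,(S-\bar t)^2\xi\rangle-\mathsf v.$$
By (S.11), the range of $\mathcal P$ contributes $\|\mathcal P\xi\|^2(\rho-\bar t)^2$ to the quadratic form. By (S.10), its complement contributes $(1-\|\mathcal P\xi\|^2)\,\mathsf v$. Therefore $\Delta\,\mathsf a_k\approx\Delta\,\|\mathcal P\xi\|^2$.

To divide by $\Delta$, we need a lower bound. Assumption 2.2 gives $\rho^2\ge\|A_0\|/(1-\tau)$. Hence $\Psi=S_0(\rho^2-S_0^2)^{-1}$ is bounded above and below, and it is a positive multiple of $S_0M_1$. In particular $\operatorname{tr}S_0\Psi=\bar t\operatorname{tr}\Psi$. Using $\Psi(\rho-S_0)=S_0(\rho+S_0)^{-1}$, we obtain
$$\begin{aligned}\Delta\operatorname{tr}\Psi^2&=\operatorname{tr}\big[\Psi^2(\rho-S_0)(\rho+S_0-2\bar t)\big]\\&=\bar t\operatorname{tr}\Big[\Psi\Big(1-\frac{2S_0}{\rho+S_0}\Big)\Big]=\bar t\operatorname{tr}\frac{S_0}{(\rho+S_0)^2}\ge c.\end{aligned}$$
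Thus $\Delta\ge c$ and $\mathsf a_k\approx\|\mathcal P\xi_k\|^2$.

We next check the substitutions in Step (v). By (S.2), (3.1) and Lemmas S.3 and S.4, both $\varrho$ and $V$ are estimated with error $O(n^{-c})$, the latter in operator norm. So is $\Gamma$, by (S.3), (S.5) and Lemma S.5.

The series in Step (v) converge geometrically at $z$, so truncation costs $O(e^{-cK_0})$. Since $M=\Phi(G)$, their coefficients of order $l$ are sums of at most $C^l$ monomials of degree $O(l)$ in $d_n$ and the moments. The $j$-th moments of $S,T$ differ from those of $S_0,T_0$ by $O(C^j/n)$. By (3.1), substituting the estimated moments costs $C^{K_0}n^{-1/100}$. All denominators are bounded below, and the quadratic forms in (4.5) are bounded by Lemma S.6. Hence
$$\hat{\mathsf a}_k\approx\|\mathcal P\xi_k\|^2,$$
and $\hat\sigma^a,\hat\sigma^b,\hat{\mathfrak o}$ are consistent at the outliers.

Lemma 2.3 gives $\hat q=r+s$. Uniformly over $\varphi\in\mathrm{Lip}_1$, (S.11) and Lemma 2.3(c) give
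$$\sum_{k\le r+s}\frac{\hat{\mathsf a}_k}{\hat{\mathfrak o}(\lambda_k)}\varphi(\lambda_k)\approx\sum_{i\le r}\frac{\varphi(\theta_i^a)}{\mathfrak o(\theta_i^a)}\sum_{k\le r+s}\langle\mathbf v_i,\xi_k\rangle^2\approx\sum_{i\le r}\varphi(\theta^a_i).$$
By Lemma 2.3(a), some choice of $\hat I$ makes the distance in (4.6) equal to $o(1)$. For the minimizer, $\sum_{k\in\hat I}\delta_{\lambda_k}$ is therefore within $o(1)$ of $\sum_i\delta_{\theta_i^a}$. By subtraction, the remaining outliers are within $o(1)$ of $\sum_\mu\delta_{\theta^b_\mu}$.

Two counting measures on a bounded interval that are this close have the same number of atoms, and their ordered atoms differ by $o(1)$. All assertions of the theorem follow. ∎

## S.5. Gaussian entries

*Proof of Theorem 3.4.* We use the standard polar decomposition of a Gaussian matrix. Suppose first that $p\le n$, and fix a positive definite $n\times n$ matrix $B_1$. Let $O$ be a Haar orthogonal $n\times n$ matrix and $\Omega$ a uniform orthonormal $n\times p$ frame, both independent of $X$. Consider the two random choices
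$$\text{(I)}\ \ (A,B)=(I,\,OB_1O^*),\qquad\qquad\text{(II)}\ \ (A,B)=(\Omega^*B_1\Omega,\,I).$$

We claim that they give the same law of $Y$. Both laws are invariant under left and right multiplication by orthogonal matrices, so it suffices to compare singular values. Write $X=(XX^*)^{1/2}\Omega_1^*$, where $\Omega_1$ is a uniform frame independent of $XX^*$. Under (I), $\mathcal Q$ has the law of
$$(XX^*)^{1/2}\,\Omega_1^*B_1\Omega_1\,(XX^*)^{1/2}.$$
This matrix has the same eigenvalues as $A^{1/2}XX^*A^{1/2}$ with $A=\Omega_1^*B_1\Omega_1$, which proves the claim.

If $p>n$, transpose the construction. In all cases we rescale $(A,B)\mapsto(cA,B/c)$ to restore $\operatorname{tr}B=1$, which leaves $Y$ unchanged.

(i) Let $B_1$ have equally many eigenvalues $1/2$ and $3/2$, and one eigenvalue $1$ if its dimension is odd. Both choices satisfy Assumption 2.1. Under (I), the factor of larger dimension has spectral distribution $\pi_{B_1}$. Under (II), its spectral distribution is a point mass, which is at Wasserstein distance at least $2/5$ from $\pi_{B_1}$.

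The event that the estimate is at distance less than $1/5$ from $\pi_{B_1}$ has the same probability under both choices. So under one of them the error is at least $1/5$ with probability at least $1/2$. By averaging, the same holds for some deterministic pair $(A,B)$.

(ii) Again take $p\le n$, and let $B_1=I+2d_n^{-1/2}\mathbf e_1\mathbf e_1^*$. Choice (I) has one temporal spike, of size $1+2d_n^{-1/2}$. Choice (II) has one spatial spike, of size $1+2d_n^{-1/2}\|\Omega^*\mathbf e_1\|^2$, which is $1+2\sqrt{d_n}+o(1)$ with probability $1-o(1)$.

For identity bulks, the temporal and spatial thresholds are $1+d_n^{-1/2}$ and $1+\sqrt{d_n}$. The rescaling factor is $1+O(1/n)$. Since $\tau\le1/10$, both choices satisfy Assumptions 2.1 and 2.2 with probability $1-o(1)$. They have $(r,s)=(0,1)$ and $(1,0)$, respectively, and give the same law of $Y$. This proves (ii). ∎

## References

[1] P. Biane. Processes with free increments. *Math. Z.* 227 (1998).

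[2] P. J. Bickel and E. Levina. Covariance regularization by thresholding. *Ann. Statist.* 36 (2008).

[3] X. Chen and W. Liu. Testing independence with high-dimensional correlated samples. *Ann. Statist.* 46 (2018).

[4] P. Comon. Independent component analysis, a new concept? *Signal Process.* 36 (1994).

[5] R. Couillet and W. Hachem. Analysis of the limiting spectral measure of large random matrices of the separable covariance type. *Random Matrices Theory Appl.* 3 (2014).

[6] X. Ding and F. Yang. Spiked separable covariance matrices and principal components. *Ann. Statist.* 49 (2021). Numbering as in arXiv:1905.13060.

[7] B. Efron. Are a set of microarrays independent of each other? *Ann. Appl. Stat.* 3 (2009).

[8] N. El Karoui. Spectrum estimation for large dimensional covariance matrices using random matrix theory. *Ann. Statist.* 36 (2008).

[9] L. Giraitis and D. Surgailis. Multivariate Appell polynomials and the central limit theorem. In *Dependence in Probability and Statistics*, Birkhäuser (1986).

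[10] P. D. Hoff. Limitations on detecting row covariance in the presence of column covariance. *J. Multivariate Anal.* 152 (2016).

[11] J. H. Jung, H. W. Chung and J. O. Lee. Detection of signal in the spiked rectangular models. *Proc. ICML* (2021).

[12] W. Kong and G. Valiant. Spectrum estimation from samples. *Ann. Statist.* 45 (2017). Numbering as in arXiv:1602.00061.

[13] O. Ledoit and S. Péché. Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151 (2011).

[14] O. Ledoit and M. Wolf. Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions. *J. Multivariate Anal.* 139 (2015).

[15] E. Lukacs. *Characteristic Functions*, 2nd ed. Griffin (1970).

[16] J. A. Mingo and R. Speicher. Sharp bounds for sums associated to graphs of matrices. *J. Funct. Anal.* 262 (2012). Numbering as in arXiv:0909.4277.

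[17] D. Paul and J. W. Silverstein. No eigenvalues outside the support of the limiting empirical spectral distribution of a separable covariance matrix. *J. Multivariate Anal.* 100 (2009).

[18] A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46 (2018).

[19] R. Speicher and A. Wendel. Entrywise application of non-linear functions on orthogonally invariant matrices. arXiv:2412.06943.

[20] J. Virta, B. Li, K. Nordhausen and H. Oja. Independent component analysis for tensor-valued data. *J. Multivariate Anal.* 162 (2017).

[21] Z. Wang and B. Qin. Local laws and outlier eigenvalues for spiked separable covariance matrices. arXiv:2608.29872.

[22] F. Yang. Edge universality of separable covariance matrices. *Electron. J. Probab.* 24 (2019).

[23] Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. *Probab. Theory Related Fields* 78 (1988).

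[24] L. Ying. Blind free deconvolution over one-parameter sparse families via eigenmatrix. arXiv:2501.10660.

[25] S. Zhou. Gemini: graph estimation with matrix variate normal instances. *Ann. Statist.* 42 (2014).
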